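\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\gt}{\tilde g}
\newcommand{\pt}{\tilde\phi}
\newcommand{\wt}{\tilde w}
\newcommand{\Jc}{\check J}
\newcommand{\la}{\lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\nm}[1]{\|#1\|}

\begin{document}

\title[Elastic bodies without gravitational compatibility conditions]{Self-gravitating elastic bodies without gravitational compatibility conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

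\begin{abstract}
We prove local existence and uniqueness for the Einstein-Elastic equations of compact bodies in $3+1$ dimensions, for piecewise smooth data whose gravitational field satisfies only the constraints and the usual junction conditions. At the surface, only the traction and its first time derivative are required to vanish.
\end{abstract}

\maketitle

\section{Introduction}

The Cauchy problem of General Relativity was put on a rigorous footing by Choquet-Bruhat in 1952 \cite{CB52}. The hypothesis of her theorem is simple: any smooth solution of the vacuum constraints generates a spacetime. One would like a similarly simple statement for bodies with a sharp surface. The purpose of this article is to provide one for elastic solids.

The traction problem of nonlinear elastodynamics was solved locally in time in \cite{SN,Koch}. Relativistic bodies without self-gravitation were treated in \cite{BW}, and Newtonian self-gravitating bodies in \cite{AOS11}. The closest earlier work is that of Andersson, Oliynyk and Schmidt \cite{AOS}, who built on \cite{AO} to prove local existence for self-gravitating elastic bodies in General Relativity without symmetry. They impose two families of conditions at the initial surface. The first consists of elastic corner conditions, of orders $0$, $1$ and $2$ at least. The second consists of \emph{gravitational compatibility conditions}: the higher time derivatives of the metric, computed formally on the two sides of the surface, must match. High order compatibility conditions are also assumed in the later existence theorems for liquid bodies \cite{MS,HHM}. The recent theory of elastodynamics with cavitation in \cite{LeF} concerns a prescribed spacetime.

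These conditions are restrictive, and they must be arranged together with the constraints. They exclude even a homogeneous unstressed ball released from rest, see Corollary \ref{cor}.

Dispensing with them raises two difficulties. First, the second derivatives of the metric may then jump across the two null hypersurfaces issuing from the initial surface, which takes the metric out of the spaces used in \cite{AOS}. Metrics that are singular along null hypersurfaces are well studied in vacuum, see \cite{LR}, but here one of the hypersurfaces runs through the body. Second, if the corner condition of order two fails, then the deformation cannot be expected to lie in $H^{7/2}$, and the energy method does not close. Nor can one readily straighten the acoustic fronts, whose multiplicities vary for a general material.

In this article we remove all of the gravitational compatibility conditions, and all corner conditions of order two and higher. The precise results are Theorems \ref{thm1} and \ref{thm2}. The two remaining corner conditions are necessary for the regularity obtained. As far as we know, this is the first existence theorem for self-gravitating relativistic solids without symmetry that does not need the compatibility conditions of \cite{AOS}.

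For the first difficulty we adapt Rendall's reduction of a characteristic problem to a Cauchy problem \cite{Ren}. The constants of integration of the transport equations on the two null hypersurfaces turn out to be exactly what is needed to match the metric across the surface. For the second we regularize the traction and sum dyadic differences, in the manner of \cite{BSm}. Away from the surface we gain a small power by dispersion on short time intervals, an idea from \cite{BC,Tat}. Near the surface we show that the singular waves leave almost normally and do not return. We also use Alinhac's good unknown \cite{Al}. The material frame for the metric and the weak propagation of the gauge are taken from \cite{AOS}.

\section{Einstein-Elastic equations}

Let $\Omega\subset\R^3$ be bounded and open, with smooth boundary $S$. It may be disconnected, so several bodies are allowed. We write $r$ for the signed distance to $S$, positive outside, and $\theta$ for local coordinates on $S$. A function is \emph{piecewise smooth} if it is smooth up to $S$ on each side. Greek indices run from $0$ to $3$, Roman indices from $1$ to $3$, and $x^0=X^0=t$.

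Following \cite{BS,AOS}, a body is described by a map $f:W\to\overline\Omega$ on its world tube $W$, and by a smooth energy density $\rho=\rho(f,H)$, where $H^{IJ}=g^{\mu\nu}\p_\mu f^I\p_\nu f^J$. With $T_{\mu\nu}=2\,\p\rho/\p g^{\mu\nu}-\rho g_{\mu\nu}$, the \emph{Einstein-Elastic equations} are
\begin{equation}\label{EE}
G_{\mu\nu}=2\kappa 1_WT_{\mu\nu},\qquad \nabla^\mu T_{\mu\nu}=0\ \text{ in }W,\qquad n^\mu T_{\mu\nu}=0\ \text{ on }\Gamma,
\end{equation}
where $\Gamma$ is the timelike boundary of $W$ and $n$ is its normal. The data on $\Sigma=\{0\}\times\R^3$ are a metric $h$, a second fundamental form $K$, and a smooth velocity field $\mathsf v$ on $\overline\Omega$ with $|\mathsf v|_h<1$. We label particles by their initial positions, and assume that
\begin{enumerate}[(a)]
\item $h$ and $K$ are piecewise smooth, $h\in C^1(\R^3)$, $K\in C^0(\R^3)$, and the constraints hold on both sides of $S$.
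\end{enumerate}

\subsection{The reduced equations}
Let $\zeta^\gamma=g^{\mu\nu}\Gamma^\gamma_{\mu\nu}$. The \emph{reduced} system is obtained by replacing $R_{\mu\nu}$ with $R_{\mu\nu}-\nabla_{(\mu}\zeta_{\nu)}$. Its gravitational part has the form
\begin{equation}\label{red}
\p_\alpha(g^{\alpha\beta}\p_\beta g)=Q(g,\p g)+1_W\mathcal T(g,f,\p f),
\end{equation}
with $Q$ and $\mathcal T$ smooth. On $\Sigma$ we take the lapse to be $1$, and the shift to be a smooth compactly supported extension of $\mathsf v$ of length less than $1$. We fix $\p_tg_{0\mu}$ by requiring $\zeta=0$. Then $\p_t$ is timelike and $\p_tf=0$ on $\Sigma$. The Cauchy data $(g,\p_tg)$ are piecewise smooth and lie in $C^1\times C^0$.

\subsection{Material representation}
Let $\phi(t,\cdot)=f(t,\cdot)^{-1}$, and put
\[
L(X,g,\p\phi)=\rho\sqrt{|g|}\det D\phi,\qquad L^\Lambda_i=\frac{\p L}{\p(\p_\Lambda\phi^i)},\qquad L^{\Lambda\Gamma}_{ij}=\frac{\p L^\Lambda_i}{\p(\p_\Gamma\phi^j)}.
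\]
Here $D$ is the spatial gradient and $\p$ the spacetime gradient. The matter equations in \eqref{EE} are equivalent to
\begin{equation}\label{el}
\p_\Lambda L^\Lambda_i=\frac{\p L}{\p g}\cdot\p_ig\ \text{ in }\Omega,\qquad \nu_IL^I_i=0\ \text{ on }S,
\end{equation}
where $g$ and $\p_ig$ are evaluated at $(t,\phi)$ and $\nu$ is the Euclidean conormal. We assume that, at $t=0$,
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item the material is \emph{coercive}: for some $c_0,C>0$ and all $Y\in H^1(\Omega;\R^3)$,
\[
\int_\Omega L^{IJ}_{ij}\p_IY^i\p_JY^j\ge c_0\nm{Y}_{H^1}^2-C\nm{Y}_{L^2}^2;
\]
\item the material is \emph{subluminal}: on $\overline\Omega$, the matrix $L^{\Lambda\Gamma}\xi_\Lambda\xi_\Gamma$ is negative definite for every nonzero causal covector $\xi$;
\item the traction $\nu_IL^I$ and its first time derivative vanish on $S$.
\end{enumerate}
The derivative in (d) is computed from the interior data, using the field equation for $\p_t^2\phi$.

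To fix the interface in \eqref{red}, we extend functions from $\Omega$ by
\[
\mathbb Ew(\theta,r)=\chi_0(r)\bigl(3w(\theta,-r)-2w(\theta,-2r)\bigr),\qquad r>0,
\]
where $\chi_0$ is a cutoff equal to $1$ near $0$. This preserves $C^1$ regularity across $S$. Set
\begin{gather*}
\pt=X+\mathbb E(\phi-X),\qquad J=\p(t,\pt),\qquad \Jc=J^{-1},\qquad \gt=g(t,\pt),\\
p_\alpha=\Jc^\Lambda_\alpha\p_\Lambda\gt,\qquad u=(\phi,\gt),\qquad U=(\pt,\gt,\p\pt,\p\gt).
\end{gather*}
Thus $p_\alpha=(\p_\alpha g)(t,\pt)$. The reduced system reads $\Fc(u)=0$, where, for test functions $Y=(Y_1,Y_2)$,
\begin{equation}\label{weak}
\begin{split}
\langle\Fc(u),Y\rangle={}&\iint_\Omega L^\Lambda_i\p_\Lambda Y_1^i+\frac{\p L}{\p g}\cdot p_i\,Y_1^i\\
&+\iint\bigl(\gt^{\alpha\beta}\Jc^\Lambda_\alpha\,p_\beta\cdot\p_\Lambda Y_2+(Q+1_\Omega\mathcal T)\cdot Y_2\bigr)\det J.
\end{split}
\end{equation}

\section{Local existence theorems}

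We call $(g,\phi)$ a \emph{strong solution} if it is defined on a neighborhood of $\Sigma$ in $\{t\ge0\}$, is of class $C^1$ (up to $S$ in the case of $\phi$), has second derivatives locally in $L^2_tL^\infty_x$, and satisfies the equations almost everywhere and the boundary condition pointwise.

\begin{thm}\label{thm1}
Under assumptions (a) to (d), the reduced Einstein-Elastic system has a strong solution with the given data. For some $T>0$ it satisfies
\begin{equation}\label{reg}
\phi\in\bigcap_{j=0}^3C^j\bigl([0,T],H^{3-j}(\Omega)\bigr).
\end{equation}
Any two strong solutions with these data agree near $\Sigma$.
\end{thm}

\begin{thm}\label{thm2}
The solution of Theorem \ref{thm1} has $\zeta=0$ and solves the full equations \eqref{EE}. Consequently, data satisfying (a) to (c) have a strong solution of \eqref{EE} in this gauge with the regularity \eqref{reg} if and only if (d) holds.
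\end{thm}

\begin{rem}\label{ts}
Vanishing of the traction is a condition on $(X,H)$ at points of $S$. If $K=0$ and $\mathsf v=0$, then $\p_tH=0$ initially. So for time symmetric data the second half of (d) follows from the first.
\end{rem}

\begin{cor}\label{cor}
Let $\Omega$ be any bounded open set with smooth boundary, and let $\kappa\rho_0>0$ be small. There are asymptotically flat, time symmetric data describing an unstressed isotropic body of density $\rho_0$ occupying $\Omega$, and these data have a development. If $\Omega$ is a ball, they violate the hypotheses of \cite{AOS}.
\end{cor}

\begin{rem}
The paper \cite{AOS} allows data of finite Sobolev regularity and all space dimensions $n\ge3$, and it does not assume (c). We treat piecewise smooth data in the physical dimension. Uniqueness is proved in wave coordinates only.
\end{rem}

\section{Wave equations}

\subsection{Preliminaries}
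We place $\overline\Omega$ in a large torus $\Tb^3$. Norms are taken on each side of $S$ and added, and $L^pL^q$ means $L^p_tL^q_X$. Put
\[
E_s(V)=\sum_{j=0}^{s+1}\nm{\p_t^jV}_{H^{s+1-j}}.
\]
Our linear operators act on pairs $V=(w,\gamma)$, with $w\in H^1(\Omega;\R^3)$ and $\gamma$ in $H^1$ of the whole torus, by
\[
\langle PV,Y\rangle=\iint(a^{\Lambda\Gamma}\p_\Gamma V+b^\Lambda V)\cdot\p_\Lambda Y+(c^\Lambda\p_\Lambda V+dV)\cdot Y .
\]
We always assume that $a$ is block diagonal, $(a^{\Lambda\Gamma})^T=a^{\Gamma\Lambda}$, $-a^{00}\ge c_0$, and $a^{IJ}$ is coercive as in (b). The equation $PV=(F,G)$ means that $\langle PV,Y\rangle=\iint F^\Lambda\cdot\p_\Lambda Y+G\cdot Y$. For sources that start from zero we set
\[
\nm{(F,G)}_*=\nm{\p_tF}_{L^1L^2}+\nm{G}_{L^1L^2}.
\]
A boundary source $\sigma$ acts by $\iint_S\sigma\cdot Y_1$. For any $\omega\ge1$ it equals $(F,\operatorname{div}F)$, with $F^I=\chi_0(\omega r)\nu^I\sigma$ in $\Omega$. Hence
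\begin{equation}\label{lift}
\nm{\sigma}_*\ls\int\omega^{-1/2}\nm{\p_t\sigma}_{L^2(S)}+\omega^{1/2}\nm{\sigma}_{L^2(S)}\,dt .
\end{equation}

\begin{lem}\label{energy}
Suppose that $a,b,c$ are bounded and $\p_ta,\p_tb,d\in L^2L^\infty$. Then $PV=(F,G)$ has a unique solution in spacetime $H^1$ that vanishes in the past, and
\[
\sup_tE_0(V)\ls\nm{(F,G)}_*.
\]
The constant depends only on the positivity constants, the length of the time interval, $\nm{(a,b,c)}_{L^\infty}$ and $\nm{(\p_ta,\p_tb,d)}_{L^1L^\infty}$. For piecewise smooth solutions with nonzero data, one adds $E_0(V)(0)+\nm{F(0)}_{L^2}$ on the right.
\end{lem}

\begin{proof}
Test with $\p_tV$. The mixed terms containing $D\p_tV$ cancel by symmetry. Integrate $(b^IV-F^I)\cdot\p_t\p_IV$ by parts in time, and use coercivity and Gronwall's inequality. Galerkin's method then gives existence. For a solution that is only in $H^1$, mollify in $t$ first. By Friedrichs' lemma, the commutators with $a$ and $b$ tend to zero in $\nm{\cdot}_*$.
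\end{proof}

The same statements hold in the \emph{flat model}, where $\Tb^3$ is replaced by $\R^3=\{(\theta,r)\}$ and $\Omega$ by $\{r<0\}$. Suppose there that the coefficients are piecewise Lipschitz and that $a$ is uniformly close to a constant admissible tensor. Then supports propagate at bounded speed. To see this, apply the lemma with the time function $t-q(X)$, where $|Dq|$ is small. This leaves $a^{IJ}$ unchanged and keeps $a^{00}$ negative.

\subsection{An estimate away from the boundary}

\begin{prop}\label{int}
Let $a$ be a symmetric system of size $n\le3$, bounded in $C^{1/2}$ in $(t,X)$, with $-a^{00}\ge c_0$ and $a^{IJ}\xi_I\xi_J\ge c_0|\xi|^2$. Let $\la\ge1$. Suppose that $V$ vanishes for $t\le0$ and that, for $t\le T\le1$,
\[
E_s(V)\ls\la^s\quad(s=0,1,2),\qquad \nm{a^{\Lambda\Gamma}\p_\Lambda\p_\Gamma V}_{L^2}\ls\la^{1/2}.
\]
Then $\nm{\p V}_{L^2L^\infty(|r|\ge10\la^{-2/3})}\ls\la^{3/2-1/200}$.
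\end{prop}

\begin{proof}
\emph{Constant coefficients.} Put $B=a^{IJ}\xi_I\xi_J$. In the Fourier variables $((-a^{00})^{1/2}\p_t\hat V,B^{1/2}\hat V)$, the homogeneous equation has generator $i\mathcal H(\xi)$, where $\mathcal H$ is Hermitian, homogeneous of degree one, and smooth for $\xi\ne0$. Each ordered eigenvalue $\tau(\xi)$ is uniformly Lipschitz, is semialgebraic in $(a,\xi)$, and satisfies $\det a(\tau,\xi)=0$. Here $a(\tau,\xi)$ denotes the symbol. We claim that
\begin{equation}\label{decay}
\Bigl|\int e^{i(x\cdot\xi+t\tau(\xi))}\varpi(\xi)\,d\xi\Bigr|\ls(1+|t|)^{-1/7},\qquad\varpi\in C_c^\infty(|\xi|<2).
\end{equation}

Write $\xi=(s,\xi')$ and fix $\xi'\ne0$. By cell decomposition \cite{vdD}, the range of $s$ splits into a bounded number of intervals on which $\tau$ is $C^2$ and $\p_s\tau$ is monotone. Let $y=-x_1/t$ and $0<\epsilon\le1$. The set where $|\p_s\tau-y|>\epsilon$ contributes $O(1/(|t|\epsilon))$, by van der Corput's lemma. The remainder is a bounded number of intervals.

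On one of these, of length $l$, we have $\tau=ys+y'+O(\epsilon)$ with $y,y'$ bounded. So the polynomial $\det a(ys+y',s,\xi')$, of degree at most $2n$, is $O(\epsilon)$ there, and its coefficients are $O(\epsilon l^{-2n})$. The binary form $\det a(ys+y's_0,s,s_0\xi')$ has the same coefficients. Evaluate it at a unit vector $(s,s_0)$ with $ys+y's_0=0$. Ellipticity gives $|\xi'|^{2n}\ls\epsilon l^{-2n}$, so $l\ls\epsilon^{1/6}/|\xi'|$. Integrating over $\xi'\in\R^2$ and taking $\epsilon=|t|^{-6/7}$ proves \eqref{decay}.

Let $\Pi_\nu$ be a smooth cutoff to spatial frequencies $\ls\nu$. The spectral projections of $\mathcal H$ are bounded on $L^2$. The $TT^*$ argument, scaling and Duhamel's formula therefore give, for zero data and on a time interval of length $\ls\ell_1$ with $\nu\ell_1\ge1$,
\begin{equation}\label{str}
\nm{\Pi_\nu\p V}_{L^2L^\infty}^2\ls\nu^3\ell_1^2(\nu\ell_1)^{-1/7}\nm{a\p^2V}_{L^2L^2}^2 .
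\end{equation}

\emph{Variable coefficients.} Cover the region by spacetime cubes of side $\ell_1=\la^{-2/3}$. For each cube let $Q$ be its enlargement by $\ell_1$ in the spatial and past directions. We may assume that the $Q$ have bounded overlap. Let $\vartheta_Q$ be an adapted cutoff, equal to $1$ on the original cube. Let $a_Q$ be a value of $a$ on $Q$, let $\bar V_Q$ be the mean of $V$ over $Q$, and put $V_Q=\vartheta_Q(V-\bar V_Q)$. Since $|a-a_Q|\ls\ell_1^{1/2}$ on $Q$, Poincar\'e's inequality gives
\[
\sum_Q\nm{a_Q\p^2V_Q}_{L^2L^2}^2\ls\la+\ell_1\la^2+\ell_1^{-2}\ls\ell_1^{-2}.
\]
By \eqref{str}, $\sum_Q\nm{\Pi_\nu\p V_Q}^2_{L^2L^\infty}\ls\nu^3(\nu\ell_1)^{-1/7}$. By Appendix \ref{app}, $\p V_Q$ has spatial $C^{1/2}$ norm $O(\la^2)$, so $|(1-\Pi_\nu)\p V_Q|\ls\nu^{-1/2}\la^2$. Take $\nu=\la^{101/100}$.
\end{proof}

\subsection{An estimate near the boundary}

We work in the flat model and write $A=(a,b,c)$. The directions $(t,\theta)$ are called \emph{tangential}. Let $A_0$ be constant on each side of $\{r=0\}$, with $-a_0^{00}\ge c_0$ and $\int a_0^{IJ}\p_JY\cdot\p_IY\ge c_0\nm{DY}^2_{L^2}$.

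\begin{prop}\label{bdy}
There is an $\eta_0>0$, depending only on $c_0$ and $|A_0|$, with the following property. Let $\la\ge1$, $\ell=\la^{-1/4}$ and $0<\delta\le1/8$. Suppose that $A$ is piecewise Lipschitz on $\R\times\R^3$, and that
\begin{gather}
\nm{A-A_0}_{L^\infty}+\nm{\p A}_{L^1L^\infty}\le\eta_0,\qquad\nm{(\p A,d)}_{L^2L^\infty}\ls1,\label{h1}\\
\nm{\p A(\cdot+y)-\p A}_{L^2L^\infty(|r|\ge\ell)}\ls\la^{-\delta}\quad\text{for tangential }|y|\le\la^{-3/4}.\label{h2}
\end{gather}
Fix $\beta\in C_c^\infty((0,\infty))$ and $\psi\in C_c^\infty(\R^2;\R^3)$. Then the solution of $PV=\la^{1/2}\beta(\la t)\psi(\theta)$ that vanishes in the past satisfies
\[
\nm{\p V}_{L^2([0,1]\times\{|r|\le\ell\})}\ls\la^{-\delta/20}.
\]
\end{prop}

\begin{proof}
We may take $\la$ large. Put $k=\lceil\la^{\delta/20}\rceil$ and $N=k^9$. Convolve a fixed bump with $k+1$ bumps of radius $O(1/k)$, as in \cite[\S1.4]{Hor}. This gives an even probability density $\varrho$, supported in the unit ball, with $|\p^\alpha\varrho|\le C(Ck)^{|\alpha|}$ for $|\alpha|\le k+1$. In the same way we get $\vartheta\in C_c^\infty((-4,4))$ that obeys these bounds, equals $1$ on $[-1,1]$, and has $|\vartheta'|\le C$.

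\emph{Decomposition of the source.} Replace $\psi$ by its $\varrho$-mollification $\psi'$ at scale $\la^{-1/2}$. By \eqref{lift}, this changes $V$ by $O(\la^{-1/2})$ in energy. The source is now $\int\hat\beta(s)\sigma_s\,ds$, where
\[
\sigma_s=\la^{1/2}\vartheta(\la t/k^8)e^{is\la t}\psi'(\theta),\qquad\nm{\sigma_s}_*\ls k^8\max(|s|,k^{-8})^{1/2},
\]
again by \eqref{lift}. The ranges $|s|\le k^{-6}$ and $|s|\ge k$ contribute $O(k^{-1})$. It therefore suffices to prove the bound $O(k^{19}\la^{-\delta})$ for the solution $V_s$ with source $\sigma_s$, when $k^{-6}\le|s|\le k$. Put $\tau=s\la$ and $\omega=|\tau|$.

\emph{Frequency localization.} Let $A'$ be the tangential $\varrho$-mollification of $A$ at scale $y_0=k^9/\la$. Let $P'$ have coefficients $A'$ and $d=0$, and solve $P'V'=\sigma_s$ on $[-1,4]$ with zero data. Then $E_0(V')\ls N$. For a constant $M\ge12$ to be fixed below, set
\[
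Z_0=\frac M\omega(-i\p_t-\tau),\qquad Z_j=-\frac{iM}\omega\p_{\theta^j}\quad(j=1,2).
\]
Since $\omega\ge\la k^{-6}$, we have $\nm{Z^\alpha\sigma_s}_*\ls N$ for $|\alpha|\le k$.

Let $\mu(t)$ be the mean of $\nm{\p A}_{L^\infty}$ over $[t-y_0,t+y_0]$, so that $\int\mu\le\eta_0$. Tangential derivatives of $A'$ of order $m$, $1\le m\le k+1$, are bounded by $C(Ck/y_0)^{m-1}\mu(t)$. Put $\Theta(t)=\max_{|\alpha|\le k}E_0(Z^\alpha V')$. Expand the commutators by Leibniz' rule, and write $\p_t=i\tau+i\omega Z_0/M$ when it falls on $V'$. As $k/y_0\le\omega$, we obtain
\begin{align*}
\nm{\p_t([Z^\alpha,A'](V',\p V'))}_{L^2}&\le C\omega\mu\Theta\sum_{m\ge1}\frac{k^m}{m!}\Bigl(\frac M\omega\Bigr)^m\Bigl(\frac{Ck}{y_0}\Bigr)^{m-1}\\
&\le CkM\mu\Theta .
\end{align*}
The last step uses $\omega y_0\ge k^3$ and $k\ge CM$. The undifferentiated commutators obey the same bound. Lemma \ref{energy} and Gronwall's inequality give $\Theta\ls Ne^{CkM\eta_0}$, with $C$ depending only on $c_0$ and $|A_0|$. We choose $\eta_0$ so that $\Theta\ls N2^k$.

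Let $\Phi$ be $\vartheta V'$ or $\vartheta\p V'$, restricted to any range of $r$, or else the trace of $\vartheta V'$ on a plane $r=r_0$. With norms in $L^2$, Leibniz' rule and the trace theorem give $\nm{Z_j^k\Phi}\ls N3^k$ for $j=0,1,2$. Since $|z|\le6+6^{1-k}|z|^k$, Plancherel's theorem yields
\[
\nm{Z_j\Phi}\le6\nm\Phi+CN2^{-k}.
\]
Because $\omega2^{-k}\ls1$, it follows that
\begin{equation}\label{loc}
\begin{gathered}
\omega\nm\Phi\ls\nm{\p_t\Phi}+N,\qquad\nm{\p_t\Phi}\ls\omega\nm\Phi+N,\\
\nm{\p_\theta\Phi}\le\frac{24}M\nm{\p_t\Phi}+CN .
\end{gathered}
\end{equation}

\emph{Flux through a plane.} Fix $r_0\ne0$. Multiply the equation for $V'$ by $\vartheta^2\p_r\overline{V'}$, take real parts, and integrate over the side of $\{r=r_0\}$ that does not contain $\{r=0\}$. The bulk terms are $O(N^2)$ by \eqref{h1}. Up to sign, the flux through the plane is the integral of
\[
\tfrac12\vartheta^2\bigl(a'^{rr}\p_rV'\cdot\p_r\overline{V'}-a'^{\alpha\beta}\p_\beta V'\cdot\p_\alpha\overline{V'}\bigr),
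\]
where $\alpha,\beta$ run over the tangential directions. Both $a'^{rr}$ and $-a'^{00}$ are positive. Thus, on $r=r_0$,
\[
\nm{\vartheta\p_rV'}^2+\nm{\vartheta\p_tV'}^2\le C_1\nm{\vartheta\p_\theta V'}^2+CN^2,
\]
where $C_1$ depends only on $c_0$ and $|A_0|$. Fix $M$ large in terms of $C_1$. The last inequality in \eqref{loc} then absorbs the $\p_\theta$ term, and we find $\nm{\vartheta\p V'}_{L^2(r=r_0)}\ls N$. We integrate in $r_0$ and use \eqref{loc} again. For $t\le1$, the spacetime $L^2$ norms satisfy
\begin{equation}\label{vp}
\begin{gathered}
\nm{\p V'}_{|r|\le\ell}+\omega^{-1}\nm{\p_t\p V'}_{|r|\le\ell}\ls N\ell^{1/2},\\
\omega\nm{V'}+\nm{\p V'}+\omega^{-1}\nm{\p_t\p V'}\ls N .
\end{gathered}
\end{equation}

\emph{Return to $P$.} The quantity $\nm{\p_t(A-A')}_{L^2L^\infty}+y_0^{-1}\nm{A-A'}_{L^2L^\infty}$ is $O(1)$ by \eqref{h1}. On $|r|\ge\ell$ it is $O(\la^{-\delta})$, by \eqref{h2} and the evenness of $\varrho$. Since $y_0\omega\le k^{10}$, the bounds \eqref{vp} give
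\[
\nm{(P-P')V'}_*\ls(1+y_0\omega)N(\ell^{1/2}+\la^{-\delta})+N/\omega\ls k^{19}\la^{-\delta}.
\]
Lemma \ref{energy} bounds $E_0(V_s-V')$ by the same amount. Together with \eqref{vp}, this completes the proof.
\end{proof}

\section{Local existence proofs}

\subsection{Proof of Theorem \ref{thm1}}

\subsubsection{Expansion along the null hypersurfaces}
Write the reduced equations in the coordinates $x$ as $\Rc_-(g,f)=0$ in matter and $\Rc_+(g)=0$ in vacuum. We use the following standard facts about these systems in the absence of a boundary, see \cite{HKM,BS,Chr,CB09}. Under (b) and (c), smooth data have smooth local solutions. Smooth solutions are unique in the domain of dependence of the metric, also when a given smooth source is added. Finally, $\zeta=0$ in the domain of dependence of any region where the constraints and the initial gauge condition hold.

Extend $\rho$ and the interior data smoothly a little beyond $S$, and extend the exterior data a little into $\Omega$. We obtain smooth solutions $(g^-,f^-)$ near $\{0\}\times\overline\Omega$ and $g^+$ near $\{0\}\times(\R^3\setminus\Omega)$. Near $S$, let $z_\pm$ solve the eikonal equation of $g^\pm$, with $z_\pm=\mp r$ and $\p_tz_\pm>0$ at $t=0$. For a small $T_0$, the null hypersurfaces $\Nc_\pm=\{z_\pm=0\}$ divide $\{0\le t\le T_0\}$ into an inner region $D_-$, an outer region $D_+$, and a \emph{wedge} between them. In $D_\pm$ these solutions have $\zeta=0$.

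\begin{lem}\label{formal}
There are smooth fields $(\hat g^-,\hat f)$ and $\hat g^+$ such that:
\begin{enumerate}[(i)]
\item $\hat g^\pm-g^\pm=O(z_\pm^2)$ and $\hat f-f^-=O(z_-^3)$, and these differences are as small as we like in $C^1$ and $C^2$ respectively;
\item their residuals $\Rc_\pm$ vanish to infinite order on $\Nc_\pm$;
\item on $\hat\Gamma=\hat f^{-1}(S)$, both $\Delta=\hat g^--\hat g^+$ and $\p\Delta$ vanish to infinite order at $t=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose, for some $k\ge2$, that the residuals are $O(z_\pm^{k-1})$, and that $\Delta=O(t^k)$ and $\p\Delta=O(t^{k-1})$ on $\hat\Gamma$. For $k=2$ the uncorrected fields have these properties, by (a).

Add $z_\pm^k\alpha_\pm$ to $\hat g^\pm$. We have $|dz_\pm|^2=O(z_\pm^2)$ in the corrected metrics. Hence the gravitational residuals change by
\[
z_\pm^{k-1}\bigl(2k\nabla z_\pm\cdot\nabla\alpha_\pm+B_{\pm,k}\alpha_\pm\bigr)+O(z_\pm^k),
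\]
with smooth matrices $B_{\pm,k}$. They become $O(z_\pm^k)$ when $\alpha_\pm$ solve linear ordinary differential equations along the generators of $\Nc_\pm$. The values of $\alpha_\pm$ on $S$ remain free.

Put $c_\pm=\p_tz_\pm>0$, and note that $\p_t$ is tangent to $\hat\Gamma$ at $S$. The free values change the coefficients of $t^k$ in $\Delta|_{\hat\Gamma}$ and of $t^{k-1}$ in $\p_r\Delta|_{\hat\Gamma}$ by
\[
c_-^k\alpha_--c_+^k\alpha_+\qquad\text{and}\qquad k\bigl(c_-^{k-1}\alpha_-+c_+^{k-1}\alpha_+\bigr).
\]
This linear map has determinant $k(c_-c_+)^{k-1}(c_-+c_+)\ne0$. We can therefore cancel both coefficients, which gives $\Delta=O(t^{k+1})$ and $\p\Delta=O(t^k)$ on $\hat\Gamma$.

The elastic residual is still $O(z_-^{k-1})$. Adding $z_-^{k+1}\alpha'$ to $\hat f$ changes it by $k(k+1)z_-^{k-1}\mathsf L\alpha'+O(z_-^k)$, where $\mathsf L$ is the elastic symbol at the null covector $dz_-$. By (c), $\mathsf L$ is invertible, so we can make this residual $O(z_-^k)$. The correction changes the gravitational residual by $O(z_-^k)$ and moves $\hat\Gamma$ by $O(t^{k+1})$, so the induction closes. Sum the series by Borel's lemma, with cutoffs supported close to $\Nc_\pm$.
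\end{proof}

\subsubsection{The auxiliary problems}
Outside a large ball, interpolate $\hat g^+$ to the Minkowski metric, and pass to a torus. Let $\Xi(x)$ equal the residual of the hatted fields in $D_\pm$, and zero in the wedge. By (ii), $\Xi$ is smooth. Until Section \ref{glue}, $\Fc$ denotes the operator \eqref{weak} for the equations $\Rc_\pm=\Xi$. This only adds smooth functions of $(t,X,U)$ to its undifferentiated terms.

Let $\sigma$ be the traction of $(\hat g^-,\hat f)$. By (d) and (i),
\begin{equation}\label{trac}
\sigma=t^2\psi+O(t^3),\qquad\psi\in C^\infty(S).
\end{equation}
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\la_j=2^j$ and $\sigma_j=\chi(\la_jt)\sigma$. For $j\ge0$ we consider
\begin{equation}\label{aux}
\Fc(u_j)=\sigma_j,\qquad\text{with the Cauchy data of the hatted fields}.
\end{equation}
We fix a small $C^0$ neighborhood $\Uc$ of the initial value of $U$, on which (b) and (c) hold uniformly and the material vector field $\p_t$ is timelike.

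\begin{lem}\label{lin}
Let $u\in C^1\cap H^2$ have $U\in\Uc$. For a variation $v=(w,v_2)\in H^1\cap C^0$, put $\wt=\mathbb Ew$ and $V=(w,v_2-\wt^ip_i)$. Then
\[
\langle\Fc'(u)v,Y\rangle=\langle P(u)V,Y\rangle-\langle\Fc(u),(0,\wt^i\Jc_i^\Lambda\p_\Lambda Y_2)\rangle .
\]
Here $P(u)$ is an operator of the type considered in Section 4. Its coefficients $A=(a,b,c)$ are smooth functions of $(t,X,U)$ on each side of $S$, and $|d|\ls1+|\p U|$. The blocks of $a$ are $L^{\Lambda\Gamma}$ and $\det J\,\Jc^\Lambda_\alpha\Jc^\Gamma_\beta\gt^{\alpha\beta}$.
\end{lem}

\begin{proof}
First let the fields be smooth. Let $\mathsf y$ be $Y_2$ expressed in the coordinates $x$. The gravitational part of \eqref{weak} equals
\[
\int\bigl(g^{\alpha\beta}\p_\beta g\cdot\p_\alpha\mathsf y+Q\cdot\mathsf y\bigr)dx+\iint_\Omega\det J\;\mathcal T\cdot\mathsf y(t,\phi),
\]
with $\Xi$ included in $Q$. At fixed $x$, the variation of $g$ is $\gamma=v_2-\wt^ip_i$, and that of $\mathsf y$ is $-\wt^i\p_i\mathsf y$. The latter gives the last term of the formula. In the remaining terms, $w$ enters only through the integral over $\Omega$, and $\p w$ never multiplies $\p\mathsf y$.

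In the elastic part, $\gt$ varies by $\gamma+w^ip_i$, and $p_i$ varies by $\Jc_i^\Lambda\p_\Lambda\gamma+w^j\p_j\p_ig$. This gives the stated form of $P(u)$. Both sides of the identity are linear in the second derivatives of $u$, so the general case follows by mollification.
\end{proof}

In particular, $\Fc'(u)v=P(u)V$ when $u$ solves \eqref{aux}.

\begin{lem}\label{smooth}
Problem \eqref{aux} has a piecewise smooth solution with $\gt\in C^1$ for a short time. Such a solution on $[0,t_0]$, with $t_0<T_0$ and $U\in\Uc$, extends to a larger interval.
\end{lem}

\begin{proof}
In both cases there is a piecewise smooth $u^a$ on some $[t_0,t_1]$, with metric component in $C^1$, whose residual $R$ in \eqref{aux} is flat at $t_0$. For $t_0>0$, extend the given solution smoothly in time. For $t_0=0$, take the hatted fields in the material representation. Their jumps $[\gt]$ and $[\p_r\gt]$ are flat at $t=0$ by (iii), and we remove them by adding $\chi_0(r)([\gt]+r[\p_r\gt])$, with the appropriate sign, on one side.

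Consider the map $v\mapsto\Fc(u^a+v)$. Its domain consists of piecewise smooth $v$ that are flat at $t_0$ and have $v_2\in C^1$. Its values, minus $\Fc(u^a)$, are piecewise smooth interior residuals and smooth tractions that are flat at $t_0$. These spaces are tame: Seeley extension and the removal of jumps exhibit them as tame direct summands of spaces of smooth functions on tori. The map is smooth and tame.

The extra term in Lemma \ref{lin} is a flux that is linear in $\wt$ and has piecewise smooth coefficients. It can be treated like $b$. So Lemma \ref{energy} solves $\Fc'(u)v=R'$ uniquely. Differentiating in $t$ and applying the lemma again bounds all time derivatives. The estimate \eqref{ell}, applied first to $w$ and then to $v_2$, bounds the spatial derivatives. Continuity of the normal flux gives $v_2\in C^1$.

Each commutator in this induction is a derivative of a coefficient times a derivative of $v$. The top order term in the time differentiated equation is removed by Gronwall's inequality. The others are estimated by the induction hypothesis and the interpolation inequality for products. This gives
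\[
\nm v_{C^s}\le C_s\bigl(\nm{R'}_{C^{s+m}}+\nm u_{C^{s+m}}\nm{R'}_{C^m}\bigr)
\]
for a fixed $m$ and $u$ bounded in $C^m$. The inverse is thus tame and continuous.

By the Nash-Moser theorem (Appendix \ref{app}), the map is locally invertible. As $R$ is flat, $\chi((t-t_0)/\epsilon)R\to0$ in $C^\infty$ when $\epsilon\to0$. For small $\epsilon$ we can therefore subtract this term from the residual, and we get a solution on $[t_0,t_0+\epsilon]$.
\end{proof}

These solutions are unique by the argument of Section \ref{uniq}. Hence
\begin{equation}\label{agree}
u_{j+1}=u_j\quad\text{for }t\le1/(2\la_j).
\end{equation}
We now show that they all exist on a common interval $[0,T]$. Fix $j_*$. Suppose that $u_0,\dots,u_{j_*}$ exist on $[0,T']$, where $T'\le T\le1$, and satisfy
\begin{equation}\label{boot}
\sup_tE_2(u_j-u_0)+\nm{\p(U_j-U_0)}_{L^2L^\infty}\le\eta .
\end{equation}
The small constants $\eta$ and $T$ are chosen below, in that order. Implied constants do not depend on $j$, $j_*$, $T'$, $T$ or $\eta$. By \eqref{boot}, $U_j\in\Uc$, the norms $\nm{U_j}_{C^{1/2}}$, $\nm{\p U_j}_{L^6}$ and $\nm{\p^2U_j}_{L^2}$ are bounded, and $E_0(v)\approx E_0(V)$ in Lemma \ref{lin}.

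\subsubsection{Energy estimates}
\begin{lem}\label{high}
Under \eqref{boot}, $E_3(u_j)\ls\la_j^{1/2}$. If \eqref{boot} holds on $[0,T')$, then $u_j$ extends piecewise smoothly to $[0,T']$.
\end{lem}

\begin{proof}
Drop the index $j$, and put $m(t)=1+\nm{\p U}_{L^\infty}$, which is bounded in $L^2_t$. Differentiating \eqref{aux} three times in $t$ gives $\Fc'(u)\p_t^3u=\p_t^3\sigma_j+(F,G)$, where
\[
|\p_tF|+|G|\ls(1+|\p U|)|\p^3U|+|\p^2U|^2+(1+|\p U|)^2|\p^2U|+(1+|\p U|)^4 .
\]
The differentiated equations give $|\p_t^3u|\ls|D\p U|+(1+|\p U|)^2$. By the Gagliardo-Nirenberg inequality, it follows that $\nm{\p^2U}_{L^4}^2\ls m(1+E_3)$. By \eqref{trac} and \eqref{lift} with $\omega=\la_j$, we have $\nm{\p_t^3\sigma_j}_*\ls\la_j^{1/2}$. The initial values do not depend on $j$. So Lemmas \ref{energy} and \ref{lin} give
\begin{equation}\label{hyp}
E_0(\p_t^3u)(t)\ls\la_j^{1/2}+\int_0^t(mE_3+m^2)\,dt' .
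\end{equation}

For $i=2,1,0$, regard $\p_t^i$ of \eqref{aux} as an elliptic problem for $\p_t^iu$, with $a^{IJ}$ frozen at $t=0$. Apply \eqref{ell} first to $\phi$, whose equation contains no second derivatives of $\gt$, and then to $\gt$. The boundary data $\p_t^i\sigma_j$ are bounded in every Sobolev norm on $S$. The terms not of top order are bounded by
\[
\nm{(1+|\p U|)|\p^2U|+(1+|\p U|)^3}_{L^2}\ls1+\nm{\p^2U}_{L^3}\ls1+E_3^{1/2}.
\]
Consequently
\[
\nm{\p_t^iu}_{H^{4-i}}\ls\nm{\p_t^{i+1}u}_{H^{3-i}}+\nm{\p_t^{i+2}u}_{H^{2-i}}+(\eta+T)E_3+1+E_3^{1/2}.
\]
For small $\eta$ and $T$, this gives $E_3\ls1+E_0(\p_t^3u)$. The first claim follows from \eqref{hyp} and Gronwall's inequality.

Now let $s\ge4$, and suppose that $E_{s-1}$ is bounded. Repeat the argument with $s$ time derivatives. The hyperbolic error terms are products of factors $\p^{\alpha_i}U$, with $\sum|\alpha_i|\le s+1$ and $|\alpha_i|\le s$. By Sobolev's inequality they are $O(1+E_s)$ in $L^2$. The elliptic errors not of top order have $\sum|\alpha_i|\le s$ and $|\alpha_i|\le s-1$, and are bounded. Since $U$ is uniformly continuous, the top order elliptic error is absorbed if we freeze $a$ at a time close enough to $T'$. Gronwall's inequality bounds $E_s$ up to $T'$, and induction proves the second claim.
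\end{proof}

\subsubsection{Dyadic differences}
\begin{lem}\label{diff}
For small $\eta$ and $T$, there is an absolute constant $\delta>0$ such that \eqref{boot} implies, for $j<j_*$,
\[
\sup_tE_2(u_{j+1}-u_j)+\nm{\p(U_{j+1}-U_j)}_{L^2L^\infty}\ls\la_j^{-\delta}.
\]
\end{lem}

\begin{proof}
Write $\la=\la_j$. By \eqref{agree} we may assume $\la\ge1/(2T)$. Put
\[
v=\la^{5/2}(u_{j+1}-u_j),\qquad\dot U=\la^{5/2}(U_{j+1}-U_j).
\]
Let $V$ be associated with $v$ and $u_j$ as in Lemma \ref{lin}, and let $m=1+\nm{\p U_j}_{L^\infty}+\nm{\p U_{j+1}}_{L^\infty}$. Below, $\delta$ denotes a positive absolute constant that may decrease from line to line. By Taylor's formula,
\begin{equation}\label{deq}
\begin{gathered}
P(u_j)V=\la^{5/2}(\sigma_{j+1}-\sigma_j)+(F,G),\\
|\p_tF|+|G|\ls\la^{-5/2}\bigl(|\p\dot U|+m|\dot U|\bigr)|\dot U| .
\end{gathered}
\end{equation}
By \eqref{trac} and \eqref{lift}, the boundary source is $\la^{1/2}\beta(\la t)\psi$, with $\beta(s)=s^2(\chi(2s)-\chi(s))$, up to an error $O(\la^{-1})$ in $\nm\cdot_*$. The last expression in \eqref{deq} is $O(m|\dot U|)$. Lemma \ref{energy} and Gronwall's inequality therefore give $E_0(v)\ls1$.

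Lemma \ref{high} gives $E_3(v)\ls\la^3$. By Appendix \ref{app},
\begin{equation}\label{size}
\begin{gathered}
E_s(v)\ls\la^s\ \ (0\le s\le3),\qquad\nm v_{L^\infty}\ls\la^{1/2},\qquad\nm{\dot U}_{L^\infty}\ls\la^{3/2},\\
\nm{\dot U}_{C^{1/2}}\ls\la^2,\qquad\nm{\p\dot U}_{C^{1/2}}\ls\la^3 .
\end{gathered}
\end{equation}
This proves the $E_2$ bound. It also gives $E_s(V)\ls\la^s$ for $s\le2$. Comparing $\p\dot U$ with backward or one-sided difference quotients of step $\la^{-1-\delta/2}$, we see that
\begin{equation}\label{quot}
\nm{\dot U}_{L^2L^\infty}\ls\la^{3/2-\delta}\quad\Longrightarrow\quad\nm{\p\dot U}_{L^2L^\infty}\ls\la^{5/2-\delta/4}.
\end{equation}
This implication also holds on the regions $|r|\ge\text{const}$.

\emph{Away from $S$.} By the chain rule, the equations state that
\[
L^{\Lambda\Gamma}\p_\Lambda\p_\Gamma\phi\quad\text{and}\quad\gt^{\alpha\beta}\Jc_\alpha^\Lambda\Jc_\beta^\Gamma\bigl(\p_\Lambda\p_\Gamma\gt-p_i\p_\Lambda\p_\Gamma\pt^i\bigr)
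\]
are smooth functions of $(t,X,U)$. Subtracting the equations for $u_{j+1}$ and $u_j$, we find
\[
|a\p^2V|\ls(1+|\p U_j|+|\p U_{j+1}|)|\dot U|+|\wt||\p^2p| .
\]
The right side is $O(\la^{1/2})$ in $L^2$, because $\nm{\dot U}_{L^3}\ls\la^{1/2}$. Apply Proposition \ref{int} to $w$ and to each component of $\gamma$. The operator $\mathbb E$ only samples points at least as far from $S$, and $\nm{\wt\p p}_{L^2L^\infty}\ls\la^{1/2}$. So \eqref{quot} gives
\begin{equation}\label{away}
\nm{\p(U_{j+1}-U_j)}_{L^2L^\infty(|r|\ge10\la_j^{-2/3})}\ls\la_j^{-1/800}.
\end{equation}
This holds for every $j<j_*$, and does not use any estimate near $S$ other than \eqref{boot}.

\emph{The linear wave near $S$.} Let $\ell=\la^{-1/4}$, and let $V^0$ solve $P(u_j)V^0=\la^{1/2}\beta(\la t)\psi$. We claim that
\begin{equation}\label{v0}
\nm{\p V^0}_{L^2L^2(|r|\le\ell)}\ls\la^{-\delta}.
\end{equation}
By a partition of unity, assume that $\psi$ is supported within distance $r_*/4$ of a point $X_0\in S$, and use the coordinates $(\theta,r)$. Extend $A(u_0)$ smoothly in time. Extend $A(u_j)-A(u_0)$ by even reflection at $T'$, and by zero outside $[0,2T']$. Call the sum $A^e$. Let $A_0$ be its one-sided values at $(0,X_0)$. By scaling, (b) gives the half-space coercivity required of $A_0$.

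Put $A=A_0+\chi_*(A^e-A_0)$, where $\chi_*$ is a spacetime cutoff at scale $r_*$, equal to $1$ within distance $r_*$ of $(0,X_0)$. Cut off $d$ as well, and extend it by zero. Then the first quantity in \eqref{h1} is $O(r_*+\eta)$. We fix $r_*$ and restrict $\eta$ so that \eqref{h1} holds.

To check \eqref{h2}, choose $i\le j$ with $\la_i\approx\la^{1/2}$. Summing \eqref{away} from $i$ to $j-1$ gives
\[
\nm{\p(A(u_j)-A(u_i))}_{L^2L^\infty(|r|\ge\ell)}\ls\la^{-\delta}.
\]
By Lemma \ref{high}, $\nm{\p A(u_i)}_{C^{1/2}}\ls\la^{1/4}$. A shift by $|y|\le\la^{-3/4}$ therefore changes $\p A(u_i)$ by $O(|y|^{1/2}\la^{1/4})=O(\la^{-1/8})$ in $L^2L^\infty$. The times within $|y|$ of the reflection point contribute the same amount. So \eqref{h2} holds.

If $T\ll r_*$, finite speed of propagation shows that the solution in the flat model stays where $\chi_*=1$ for $t\le T'$. It then equals $V^0$, and \eqref{v0} follows from Proposition \ref{bdy}.

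\emph{The full difference near $S$.} Let $e=\nm{\p V}_{L^2L^2(|r|\le\ell)}$. From the definitions of $\mathbb E$ and $V$, and the $L^6$ bounds on $v$ and $\p p$,
\[
\nm{\dot U}_{L^2L^2(|r|\le\ell/2)}\ls e+\ell^{1/6}.
\]
We estimate $(F,G)$ in \eqref{deq} by using \eqref{away} on $|r|\ge\ell/2$ and \eqref{boot} on $|r|\le\ell/2$. The term containing $m$ is $O(\la^{-1})$ by \eqref{size}. Thus
\[
\nm{(F,G)}_*\ls\la^{-\delta}+\eta e.
\]
Lemma \ref{energy}, applied to $V-V^0$, and \eqref{v0} give $e\le C\la^{-\delta}+C\eta e$. For small $\eta$ we conclude that $\nm{\dot U}_{L^2L^2(|r|\le\ell/2)}\ls\la^{-\delta}$.

Finally, compare $\dot U$ with its averages over balls of radius $\epsilon=\la^{-1-\delta/2}$, intersected with one side of $S$. By \eqref{size},
\[
\nm{\dot U}_{L^2L^\infty(|r|\le\ell/4)}\ls\epsilon^{-3/2}\la^{-\delta}+\epsilon^{1/2}\la^2\ls\la^{3/2-\delta/4}.
\]
The lemma follows from this, the estimate away from $S$, and \eqref{quot}.
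\end{proof}

\subsubsection{Existence}\label{glue}
By \eqref{agree} and Lemma \ref{diff}, the left side of \eqref{boot} is at most
\[
C\sum_{\la_j\ge1/(2T)}\la_j^{-\delta}\le C'T^\delta .
\]
Choose $T$ so that this is at most $\eta/2$. Lemmas \ref{smooth} and \ref{high} and a continuity argument in $T'$ show that $u_0,\dots,u_{j_*}$ exist on $[0,T]$, for every $j_*$. By Lemma \ref{diff}, the $u_j$ converge uniformly in $E_2$, and their second derivatives converge in $L^2L^\infty$. Since $\sigma_j\to0$ uniformly, the limit $u$ is a traction free strong solution of $\Rc_\pm=\Xi$, and it satisfies \eqref{reg}.

On $S$ we have $\p_t\phi_j=O(\eta+T)$, so the boundary of each body stays inside the wedge. In $D_\pm$, then, $u_j$ and the hatted fields solve the same equations with the same data. They agree there by the domain of dependence property, and hence so does $u$.

Define $(g,\phi)$ to be the limit solution in the wedge, $(g^-,f^-)$ in $D_-$, and $g^+$ in $D_+$. By Lemma \ref{formal}(i), in a neighborhood of the wedge it differs from the limit solution only by the indicator functions of $D_\pm$ times smooth functions. These functions are $O(z_\pm^2)$ for the metric and $O(z_-^3)$ for the deformation. Thus $(g,\phi)$ has the regularity of a strong solution and satisfies \eqref{reg}. Since $\Xi=0$ in the wedge, it solves the original reduced equations almost everywhere. It takes the original data. This proves existence.

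\subsubsection{Uniqueness}\label{uniq}
Consider two strong solutions with the same data. Near $\Sigma$ they agree outside a large ball, by the usual energy estimate in backward cones for the vacuum equations. Let $v$ be their difference in the material representation, and let $\dot U$ be the difference of the two values of $U$. Both vanish at $t=0$ and have compact spatial support. Define $V\in H^1$ and $m\in L^2_t$ as in the proof of Lemma \ref{diff}. Lemma \ref{lin} and Taylor's formula give $PV=(F,G)$, with
\[
\nm{\p_tF}_{L^2}+\nm G_{L^2}\ls m\nm{\dot U}_{L^2}\ls m^2E_0(V).
\]
Since $m^2$ is integrable, Lemma \ref{energy} and Gronwall's inequality give $V=0$, and so $v=0$. \qed

\subsection{Proof of Theorem \ref{thm2}}
The reduced equations say that
\[
G_{\mu\nu}-\nabla_{(\mu}\zeta_{\nu)}+\tfrac12g_{\mu\nu}\nabla^\alpha\zeta_\alpha=2\kappa1_WT_{\mu\nu}.
\]
We have $g\in C^1\cap H^2_{\rm loc}$ and $\zeta\in C^0\cap H^1_{\rm loc}$. Mollifying $g$ and $\zeta$ shows that the contracted Bianchi identity and the commutation formula for $\nabla\nabla\zeta$ hold weakly. By \eqref{el}, including its boundary condition, $1_WT$ is weakly divergence free. It follows that, weakly for $t>0$,
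\begin{equation}\label{gauge}
\nabla^\mu\nabla_\mu\zeta_\nu+R_\nu{}^\mu\zeta_\mu=0 .
\end{equation}

By construction, $\zeta$ is supported in the wedge. Extend it by zero to $t<0$. Cutting a test function off at $t\approx\epsilon$ produces an error in \eqref{gauge} that is bounded by
\[
C\epsilon^{-1}\int_0^\epsilon\!\!\int_{|r|\le C\epsilon}(|\zeta|+|\p\zeta|)\ls\int_0^\epsilon\nm{(\zeta,\p\zeta)}_{L^\infty}dt\longrightarrow0 .
\]
So \eqref{gauge} holds across $t=0$. Its coefficients satisfy the hypotheses of Lemma \ref{energy}, because $\p^2g\in L^2L^\infty$. Hence $\zeta=0$, and \eqref{EE} holds.

Conversely, suppose that a strong solution satisfies \eqref{reg}. Then $\p_tL^I$ is the sum of a continuous function and an element of $C([0,T],H^1(\Omega))$, each multiplied by continuous coefficients. Its trace on $S$ is therefore continuous in time with values in $L^2(S)$. The boundary condition and its time derivative can be evaluated at $t=0$, which gives (d). \qed

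\subsection{Proof of Corollary \ref{cor}}
For small $\kappa\rho_0$, a contraction argument with the Newtonian potential solves
\[
-2\Delta\Psi=\kappa\rho_01_\Omega\Psi^5,\qquad\Psi\to1\text{ at infinity}.
\]
The solution is positive and $C^1$, and it is piecewise smooth by \eqref{ell}. Put $h_{ij}=\Psi^4\delta_{ij}$, $K=0$ and $\mathsf v=0$. Let $\mathsf e=\frac12(1-Hh(X))$, and take
\[
\rho=\sqrt{\det(Hh(X))}\,\bigl(\rho_0+\tfrac12\la_L(\operatorname{tr}\mathsf e)^2+\mu_L\operatorname{tr}\mathsf e^2\bigr),
\]
where $\mu_L>0$, $3\la_L+2\mu_L>0$ and $\la_L+2\mu_L<\rho_0$. Initially $\mathsf e=0$, so $\rho=\rho_0$ and the stress vanishes. The scalar curvature of $h$ is $4\kappa\rho_01_\Omega$, which gives (a). Korn's inequality gives (b). The squared sound speeds are $\mu_L/\rho_0$ and $(\la_L+2\mu_L)/\rho_0$, which gives (c). Remark \ref{ts} gives (d). So Theorem \ref{thm2} applies.

If $\Omega$ is a ball, then $h|_\Omega$ is a round spherical cap, and the solution in $D_-$ is homogeneous and isotropic. Its scale factor satisfies $\dot{\mathsf a}=0$ and $\ddot{\mathsf a}/\mathsf a=-\kappa\rho_0/3$ at $t=0$. The formal second time derivative of the traction is then a nonzero multiple of $(3\la_L+2\mu_L)\kappa\rho_0\,\nu$. In three dimensions, \cite{AOS} requires this derivative to vanish. \qed

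\appendix
\section{Calculus inequalities}\label{app}

We collect the standard results used above. On either side of $S$, the Sobolev and Gagliardo-Nirenberg inequalities give
\begin{gather*}
\nm F_{L^6}\ls\nm F_{H^1},\qquad\nm F_{L^3}^2\ls\nm F_{L^2}\nm F_{H^1},\qquad\nm F_{L^\infty}^2\ls\nm F_{H^1}\nm F_{H^2},\\
\nm{DF}_{L^4}^2\ls\nm F_{L^\infty}\nm F_{H^2},\qquad\nm F_{C^{1/2}_{t,X}}\ls\sup_t\bigl(\nm F_{H^2}+\nm{\p_tF}_{H^1}\bigr).
\end{gather*}
The H\"older continuity in time follows from the third inequality, applied to $F(t)-F(t')$.

Suppose that $v$ is smooth in $t$ and vanishes for $t\le0$, and that $E_0(v)\ls1$ and $E_3(v)\ls\la^3$ for $t\le T'$. Then $E_s(v)\ls\la^s$ for $0\le s\le3$. This follows from the Landau-Kolmogorov inequality on $(-\infty,T']$ and interpolation in space.

Let $a^{IJ}$ be piecewise smooth and coercive, and suppose that $v\in H^1$ satisfies
\[
\int(a^{IJ}\p_Jv+F^I)\cdot\p_IY+G\cdot Y=\int_S\sigma\cdot Y\quad\text{for all }Y\in H^1,
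\]
either on $\Omega$ or on $\Tb^3$. The regularity theory for Neumann and transmission problems \cite[Ch.~4]{McL} gives, in piecewise norms and for $k\ge0$,
\begin{equation}\label{ell}
\nm v_{H^{k+2}}\ls\nm F_{H^{k+1}}+\nm G_{H^k}+\nm\sigma_{H^{k+1/2}(S)}+\nm v_{L^2}.
\end{equation}

The Nash-Moser theorem is used in the following form \cite[II.3.1.1 and III.1.1.1]{Ham}. A smooth tame map between open subsets of tame Fr\'echet spaces is locally invertible if its derivative is invertible throughout an open set and the family of inverses is continuous and tame.

\end{document}
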